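\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\ham}{\mathrm{ham}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\reach}{\mathrm{reach}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}

\title{Optimal Recovery of the Percolated Hypercube\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keep each edge of the Boolean hypercube on $n=2^d$ vertices with probability $p$, and erase the vertex labels. Buhai, Mazzali, and Wrzos-Kaminska (2026) showed that if $pd\gtrsim\log d$, then the labels of all but a $1/\mathrm{poly}(d)$ fraction of the vertices can be recovered in polynomial time. We give an algorithm that runs in time $n\,\mathrm{polylog}\,n$ and whose expected number of errors is asymptotically equal to that of the best estimator with unlimited running time. This holds whenever $pd\to\infty$, which is the whole range in which a vanishing error fraction is possible.

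We also study the optimal error itself. It drops by a factor of order $\log d$ at $pd=\log d+\log\log d$, from the order of the number of leaves to the order of the number of isolated vertices. The threshold for recovering every non-isolated vertex is $p=1-1/\sqrt2$, the threshold for recovering every vertex is $p=1/2$, and the algorithm attains both. The algorithm combines breadth-first search with the sampling of random matchings.
\end{abstract}

\tableofcontents

\section{Introduction}

Many inference problems on random graphs ask for the hidden positions of the vertices, given only which pairs are adjacent. Once recovery is known to be possible, one wants to know how few errors can be made, and at what computational cost. These questions have guided the study of stochastic block models~\cite{Abb17}. This paper answers them for the hypercube.

Let $Q_d$ be the hypercube on $\{\pm1\}^d$ and let $n=2^d$. The \emph{percolated hypercube} $Q_d(p)$ keeps each edge of $Q_d$ independently with probability $p$. We observe a sample $G=(V,E)$ whose vertices have been renamed, and we wish to estimate the bijection $z:V\to\{\pm1\}^d$ that gives their original positions. This is possible only up to an automorphism of $Q_d$, so the error of an estimate $\hat z:V\to\{\pm1\}^d$ is
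\[
\err(\hat z)=\min_{\phi\in\mathrm{Aut}(Q_d)}\bigl|\{v\in V:\phi(\hat z(v))\ne z(v)\}\bigr| .
\]
An algorithm can always shuffle the names, so we take the renaming to be uniformly random.

The problem is due to Kapralov, Trevisan, and Wrzos-Kaminska~\cite{KTW26}, who gave an exponential-time algorithm for $p\ge C\log d/d$. Buhai, Mazzali, and Wrzos-Kaminska obtained the same guarantee in polynomial time by rounding a degree-$4$ sum-of-squares relaxation.

\begin{theorem}[Theorem 1.2 of~\cite{BMW26}]\label{thm:old}
Let $p\ge C\log d/d$, where $C$ is a large absolute constant. Some $\mathrm{poly}(n)$-time algorithm achieves $\err(\hat z)\le n/\mathrm{poly}(d)$ with probability $1-o_d(1)$.
\end{theorem}

Let $\OPT=\OPT(d,p)$ be the minimum of $\E\,\err(\hat z)$ over all estimators. These may know $p$ and may use unlimited time. Theorem~\ref{thm:old} leaves the following question open.

\begin{center}
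\fbox{\parbox{0.88\linewidth}{\centering\itshape
How large is $\OPT$, and can it be attained in about the time needed to read the graph?}}
\end{center}

Our main result is that it can be attained.

\begin{theorem}[Main result]\label{thm:main}
There are absolute constants $C,\kappa>0$ and a randomized algorithm with running time $n\,\mathrm{polylog}\,n$, which is not given $p$, such that uniformly over $p\in[0,1]$,
\[
\E\,\err(\hat z)\le\Bigl(1+Ce^{-\kappa pd}+\frac Cd\Bigr)\OPT(d,p)+o_d(1).
\]
\end{theorem}

We have $\OPT=o(n)$ exactly when $pd\to\infty$, and in this whole range the approximation factor is $1+o(1)$. To describe $\OPT$, put
\[
I=n(1-p)^d,\qquad L=ndp(1-p)^{d-1},\qquad \lambda=\frac{dL}{n}.
\]
Here $I$ is the expected number of isolated vertices, and $L$ is the expected number of \emph{leaves}, that is, vertices of degree one.

\begin{theorem}[The optimal error]\label{thm:value}
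Suppose that $pd\to\infty$ and $I\to\infty$.
\begin{enumerate}
\item[(i)] If $\lambda\to\infty$, then $\OPT=(1+o(1))L$.
\item[(ii)] If $\liminf\lambda>1$, then $\OPT=\Theta(L)$.
\item[(iii)] If $\limsup\lambda<1$, then $(1-o(1))I\le\OPT\le(1+o(1))I/(1-\lambda)$.
\end{enumerate}
\end{theorem}

The parameter $\lambda$ falls through $1$ at $pd=\log d+\log\log d+o(1)$, where $L/I\sim\log d$. For example, let $p=a\log d/d$ with $a>0$ fixed. Then the algorithm mislabels an expected fraction $(1+o(1))d^{-a}$ of the vertices if $a>1$, and $(1+o(1))\,a\,d^{-a}\log d$ if $a\le1$. Both values are optimal. The same algorithm also settles exact recovery.

\begin{theorem}[Exact recovery]\label{thm:exact}
Let $J$ be the number of isolated vertices of $G$.
\begin{enumerate}
\item[(i)] Fix $p\in(0,1)$. If $p>1-1/\sqrt2$, then with probability $1-o(1)$ the algorithm labels all non-isolated vertices correctly, up to an automorphism. If $p<1-1/\sqrt2$, then every estimator does so with probability $o(1)$.
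\item[(ii)] For $p\ge0.3$, the algorithm has $\err(\hat z)=0$ with probability at least $\E[1/J!]-o(1)$, and no estimator succeeds with probability above $\E[1/J!]+o(1)$. In particular, the threshold for exact recovery is $p=1/2$.
\end{enumerate}
\end{theorem}

Two points remain unresolved here. For bounded $pd$, where every estimator makes $\Omega(n)$ errors, we prove the factor $1+Ce^{-\kappa pd}+o(1)$ and not $1+o(1)$. This bound is trivial when $pd$ is below a large constant. Also, for $\lambda=\Theta(1)$ we show that the algorithm is asymptotically optimal, but we give no closed form for the leading constant of $\OPT$.

\subsection{Related work}

\paragraph{Hypercube recovery.} The closest works are~\cite{KTW26,BMW26}. Both find the coordinates as near-minimum balanced cuts, using the Friedgut--Kalai--Naor theorem. The paper~\cite{KTW26} also proves exact recovery for a denser graph, the $k$-distance hypercube. We use distances in place of cut values. The cut that we associate with an edge is the one used by Djokovi\'c~\cite{Djo73} and Winkler~\cite{Win84} to characterize isometric subgraphs of hypercubes; see~\cite{Epp11} for its algorithmic use. Our input is not an isometric subgraph, so we combine many such cuts by voting.

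\paragraph{Percolated hypercube.} The giant component appears at $p=1/d$~\cite{AKS82}, and the graph becomes connected at $p=1/2$~\cite{ES79}. Monotone paths between antipodal vertices appear at $p=e/d$~\cite{FP93,ADEK23}. Our count of overlapping paths follows the second moment calculations in this literature, and extends them to many pairs of endpoints.

\paragraph{Matchings.} Placing the leaves is a planted matching problem with some unmatched positions. Planted perfect matchings were studied in~\cite{MMX21,SSZ20,DWXY23}. The transition at $\lambda=1$ is the analogue of the threshold in~\cite{DWXY23} for unweighted graphs, where the obstruction also comes from alternating paths and cycles. We use the matching recursion of Heilmann and Lieb~\cite{HL72} and Godsil~\cite{God81}. We also use the mixing bound of Chen et al.~\cite{CFJ25} for the Jerrum--Sinclair chain~\cite{JS89}; see~\cite{MY26} for later progress on sampling.

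\subsection{Organization}

Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:prelim} fixes notation and tools. Section~\ref{sec:geodesics} studies shortest paths, and Section~\ref{sec:core} uses them to label the well-connected vertices. Section~\ref{sec:leaves} analyzes the posterior distribution of the leaves. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:exact}, and Section~\ref{sec:value} proves Theorem~\ref{thm:value}.

\section{Technical overview}\label{sec:overview}

\subsection{Coordinates from breadth-first search}

Graph distance in $G$ is never smaller than Hamming distance. When $pd$ is large, the two are equal for most pairs. Suppose that $ww'$ is an edge in direction $i$. Asking which of $w,w'$ is closer to a vertex $u$ then usually reveals the $i$-th coordinate of $u$. We sample $\mathrm{poly}(d)$ edges, group the resulting cuts by similarity, and take a majority vote in each group.

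Two further ideas make this accurate enough. First, we sample only edges whose endpoints have degree at least $\sqrt d$. Such edges exist even when the average degree is constant, and almost all of them give accurate cuts. Second, since graph distance can only overestimate, a proposed label can be \emph{tested}. With high probability no wrong label passes the test. Local deductions then label all vertices of degree at least two, with $e^{-\Omega(pd)}I$ exceptions in expectation.

\subsection{Placing the leaves}

Suppose that a genie reveals the positions of all vertices, except those of degree at most one on one side of the bipartition. The hidden leaves then form a uniformly random matching into the free positions, and the best guess for each leaf is its most likely position. This gives a lower bound on $\OPT$.

The algorithm can only sample from a relaxation of this distribution. It has too many free positions, it misses some leaves, and it allows a leaf to stay unmatched at a small weight. In general, the marginals of a random matching can be very sensitive to such changes. Here, however, each change can only increase the probability that a given position is vacant, and the total increase is just the number of defects. Deleting the edge of a leaf turns it into an isolated vertex, and this converts the bound on vacancies into a bound on the marginals of the leaves. The excess error is at most $O(pd)$ per defect.

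\subsection{The transition in the optimal error}

A leaf can move to the position of another leaf, which then has to move as well, and so on until an isolated vertex is displaced. A step of this process has $\lambda$ choices on average. If $\lambda<1$, few leaves can move. If $\lambda>1$, a constant fraction of the leaves lie in the middle of such a chain. Shifting along the chain does not change the observed graph, so no estimator can be right in both configurations.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Logarithms are natural, and $d$ is large. Points of $\{\pm1\}^d$ are \emph{sites}. A site is even or odd according to its number of $-1$ entries. We write $x\sim y$ for adjacency in $Q_d$, $\ham$ for Hamming distance, and $\dist$ for distance in $G$. A \emph{geodesic} is a shortest path of $Q_d$. In the analysis we identify a vertex $v$ with its site $z(v)$, so that $\dist\ge\ham$. The neighbor of a leaf is its \emph{parent}. Put
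\[
c=pd,\qquad \theta=\frac p{1-p},\qquad b=\theta d,\qquad \epsilon=10^{-3},
\]
so that $L=bI$ and $\lambda=db(1-p)^d$. Unless stated otherwise, $c\ge C_0$ for a large absolute constant $C_0$. The sets of edges at distinct even sites are disjoint, and hence independent.

\begin{fact}\label{fact:walks}
For $s\ge3$, at most $3d^{s-2}$ walks of length $s$ join two given sites.
\end{fact}
\begin{proof}
For $s=3$ the number is $0$, $6$, or $3d-2$. Each further step multiplies the maximum by at most $d$.
\end{proof}

\begin{lemma}[Janson's inequality]\label{lem:janson}
Let $\gamma,\gamma'$ be independent samples from a distribution $\nu$ on nonempty sets of edges of $Q_d$, and let $\Delta=\E[q^{-|\gamma\cap\gamma'|}\ind\{\gamma\cap\gamma'\ne\emptyset\}]$. With probability at least $1-e^{-1/(2\Delta)}$, the graph $Q_d(q)$ contains a set in the support of $\nu$.
\end{lemma}

This is the bound $\Pr[X=0]\le\exp(-(\E X)^2/2\overline\Delta)$ of~\cite[Theorem 2.14]{JLR00}. It is applied with each set $\gamma$ repeated a number of times proportional to $\nu(\gamma)q^{-|\gamma|}$, after approximating these weights by rationals.

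\begin{theorem}[{\cite[Section 2.3]{CFJ25}}]\label{thm:sampler}
Consider a graph with $N$ vertices, $m$ edges, and maximum degree $\Delta$, and let $\xi\ge2$. The lazy Jerrum--Sinclair chain for the distribution on matchings $M$ proportional to $\xi^{|M|}$ has mixing time $O(\xi^4\Delta^2m\log(\xi\Delta)\log N)$.
\end{theorem}

The next lemma removes the minimum over automorphisms from our lower bounds. For an estimate $\hat z$ and $T\subseteq V$, let $\phi_T$ be an automorphism that maximizes the agreement of $\phi_T\circ\hat z$ with $z$ outside $T$, with ties broken by a fixed rule.

\begin{lemma}[Alignment]\label{lem:align}
If $T_1,T_2\subseteq V$ are disjoint and $|T_1|+|T_2|\le n/8$, then
\[
\err(\hat z)\ge\sum_{j=1,2}\bigl|\{v\in T_j:\phi_{T_j}(\hat z(v))\ne z(v)\}\bigr| .
\]
\end{lemma}
\begin{proof}
We may assume that $\err(\hat z)<n/8$. Let $\phi$ attain the minimum in its definition. Then $\phi$ is right on more than $3n/4$ vertices outside $T_j$, and hence so is $\phi_{T_j}$. Therefore $\phi_{T_j}\phi^{-1}$ fixes more than $n/2$ sites. Automorphisms are affine maps over $\mathbb F_2$, so $\phi_{T_j}=\phi$.
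\end{proof}

\section{Geodesics in the percolated hypercube}\label{sec:geodesics}

The algorithm will color each edge of $G$ blue with probability $1/2$. Let $G_1$ be the blue graph. For the analysis only, let $G_0$ contain each blue edge with probability $p/2$, and each other edge of $G$ with probability $1-p/2$. Then $G_0$ and $G_1$ are \emph{independent} copies of $Q_d(p/2)$, and both are contained in $G$.

Let $\reach(u)$ be the set of sites joined to $u$ by a geodesic in $G_0$. Call $u$ \emph{good} if $|\reach(u)|\ge(1-\epsilon)n$, and \emph{bad} otherwise. Call $u$ \emph{nearly good} if $|\reach(u)|\ge(1-2\epsilon)n$. A vertex of degree at most one reaches at most $n/2+1$ sites, so it is bad.

\begin{lemma}[Many pairs of endpoints]\label{lem:pairs}
There is an absolute constant $\kappa_1>0$ with the following property. Let $1\le m\le d$, and let $v,u_1,w_1,\dots,u_m,w_m$ be distinct sites with $\ham(u_j,w_j)\ge d/3$ for all $j$. With probability at least $1-e^{-\kappa_1cm}$, some pair $u_j,w_j$ is joined by a geodesic in $G_0$ that avoids $v$.
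\end{lemma}
\begin{proof}
Let $q=p/2$. First fix a geodesic $\gamma$ and two sites $u,w$ at distance $\ell\ge d/3$. Let $\gamma'$ be a uniformly random geodesic from $u$ to $w$, and write $\gamma\cap\gamma'$ for the set of common edges. We claim that
\begin{equation}\label{eq:overlap}
\E\bigl[q^{-|\gamma\cap\gamma'|}\ind\{\gamma\cap\gamma'\ne\emptyset\}\bigr]
\le\sum_{\emptyset\ne S\subseteq\gamma}q^{-|S|}\Pr[S\subseteq\gamma']
\le O(1/c)\Bigl(\ind\{u\in\gamma\}+\ind\{w\in\gamma\}+\frac1d\Bigr).
\end{equation}
The first inequality follows by taking $S=\gamma\cap\gamma'$.

For the second, put $\varphi(g)=g!\,(e/\ell)^g$ for $0\le g\le\ell/2$, and $\varphi(g)=0$ for larger $g$. For $g\ge1$, Stirling's formula gives $\varphi(g)\le e\sqrt g\,(g/\ell)^g$. Hence
\begin{equation}\label{eq:phi}
\sum_{g\ge1}(2g+1)\varphi(g)=O(1/d),\qquad\sum_{g\ge0}\varphi(g)\le2 .
\end{equation}
Suppose that a set $S$ of $k$ edges lies on some geodesic from $u$ to $w$. Removing $S$ leaves pieces of lengths $g_0,\dots,g_k$, which depend only on $S$ and sum to $\ell-k$. Let $g_{t^*}$ be a largest one, so that the others are at most $\ell/2$. Since $\ell!/(\ell-r)!\ge(\ell/e)^r$,
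\[
\Pr[S\subseteq\gamma']=\frac{g_0!\cdots g_k!}{\ell!}\le\Bigl(\frac e\ell\Bigr)^k\prod_{t\ne t^*}\varphi(g_t).
\]
Either $t^*\ne0$ or $t^*\ne k$. The two cases are symmetric, so suppose that $t^*\ne0$. Both paths are geodesics, so the edges of $S$ have the same spacing along $\gamma$ as along $\gamma'$, in the same or the reverse order. Thus $S$ is determined by $k$, by $t^*$, by the site $x\in\gamma$ where the first piece ends, by a direction along $\gamma$, and by the $k-1$ lengths $g_t$ with $t\notin\{0,t^*\}$. The middle expression in~\eqref{eq:overlap} is therefore at most
\[
2\sum_{x\in\gamma}\bigl(\varphi(\ham(x,u))+\varphi(\ham(x,w))\bigr)\cdot\sum_{k\ge1}k\,2^{k-1}\Bigl(\frac e{q\ell}\Bigr)^k .
\]
The last sum is $O(1/c)$, because $q\ell\ge c/6$. A geodesic has at most $2g+1$ sites within distance $g$ of a given site, so~\eqref{eq:phi} now gives~\eqref{eq:overlap}.

Next, let $\nu$ be the law of a uniformly random geodesic between a uniformly random pair $u_j,w_j$. Such a path visits a given site other than its endpoints with probability at most $3/d$. So in expectation it visits at most $2+6m/d\le8$ of the $2m$ endpoints. Averaging~\eqref{eq:overlap} over two independent samples from $\nu$ gives $\Delta=O(1/(cm))$. Conditioning $\nu$ on avoiding $v$ multiplies $\Delta$ by at most $4$. Lemma~\ref{lem:janson} completes the proof.
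\end{proof}

From now on, let $\beta=e^{-\kappa_1c/2}$.

\begin{lemma}[Bad vertices are sparse]\label{lem:bad}
Let $v$ be a site, and let $U$ be a set of at most $d$ other sites. Conditionally on the edges of $G$ at $v$, all sites of $U$ are bad with probability at most $\beta^{|U|}$. Consequently, with probability at least $1-n^{-10}$,
\begin{equation}\label{eq:sparse}
\text{every site has at most $\epsilon d$ bad neighbors in $Q_d$, and so at most $\epsilon n$ sites are bad.}
\end{equation}
\end{lemma}
\begin{proof}
Write $U=\{u_1,\dots,u_m\}$. Count the tuples $(w_1,\dots,w_m)$ that satisfy the hypotheses of Lemma~\ref{lem:pairs} but not its conclusion. This count does not depend on the edges at $v$, and its mean is at most $n^me^{-\kappa_1cm}$. Only $o(n)$ sites lie within distance $d/3$ of a given site. So if all $u_j$ are bad, then the count is at least $(\epsilon n/2)^m$. Markov's inequality gives the bound $(2e^{-\kappa_1c}/\epsilon)^m\le\beta^m$. Finally, \eqref{eq:sparse} fails with probability at most $n2^d\beta^{\epsilon d}\le n^{-10}$, as $C_0$ is large.
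\end{proof}

\section{Recovering the well-connected vertices}\label{sec:core}

The first four steps of the algorithm are as follows. Let $D=\lceil\sqrt d\rceil$. For $g,g':V\to\mathbb R$, define the pseudometric $\delta(g,g')=\min_{\sigma=\pm1}\frac1n\sum_u|g(u)-\sigma g'(u)|$.

\begin{description}
\item[Step 1 (cuts).] Color each edge blue with probability $1/2$. An \emph{anchor} is a blue edge each of whose endpoints has at least $D$ other blue edges. Sample $d^4$ anchors independently and uniformly. For each sampled anchor $e=ww'$, use breadth-first search to compute $g_e(u)=\mathrm{sign}(\dist(u,w')-\dist(u,w))$. Set $g_e=0$ outside the component of $e$.
\item[Step 2 (votes).] Keep a sample if the cuts of more than $d^2$ samples are within $\delta$-distance $0.12$ of its own cut. Group the kept samples by the relation $\delta<1/2$. In each group, choose the sign of each $g_e$ to agree best with one fixed member. Let $y_i(u)$ be the sign of the sum of the values $g_e(u)$ over the $i$-th group, with ties broken arbitrarily.
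\item[Step 3 (test).] Sample $d^2$ vertices $w$ independently and uniformly. \emph{Accept} $u$, with label $y(u)$, if $\dist(u,w)=\ham(y(u),y(w))$ for at least $90\%$ of them.
\item[Step 4 (deduction).] Do the following twice. For each unaccepted vertex with an accepted neighbor, list the sites that are adjacent to the labels of all its accepted neighbors and are not themselves accepted labels. Accept each vertex whose list has exactly one site, with that site as its label.
\end{description}

If there are no anchors, or Step 2 does not give exactly $d$ groups, or two accepted vertices share a label, then the algorithm stops with an arbitrary output. These steps take time $nd^{O(1)}$.

\begin{proposition}\label{prop:core}
The following event $\cS$ has probability at least $1-n^{-9}$. Property~\eqref{eq:sparse} holds, Step 3 accepts every nearly good vertex, and after one automorphism is applied, all labels accepted in Steps 3 and 4 are correct.
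\end{proposition}
\begin{proof}
Condition on a graph $G_0$ that satisfies~\eqref{eq:sparse}. This does not affect the law of $G_1$.

\emph{The cuts.} Let $\chi_i(u)=u_i$. For an edge $e=ww'$ in direction $i$, let $\chi_e=\pm\chi_i$ be equal to $1$ at $w$. Since $\dist\ge\ham$,
\begin{equation}\label{eq:vote}
g_e(u)=\chi_e(u)\quad\text{if a geodesic in $G$ joins $u$ to the endpoint of $e$ that agrees with $u$ in coordinate $i$.}
\end{equation}
Call an anchor \emph{sound} if each endpoint has at least seven good neighbors in $G_1$. Let $w$ be such an endpoint, and fix seven good neighbors. Suppose that $u$ lies in the reach of all seven, and differs from $w$ in one of the seven corresponding coordinates. Then a geodesic in $G$ joins $u$ to $w$. This covers all but a $2^{-7}+7\epsilon<0.015$ fraction of the sites. By~\eqref{eq:vote}, a sound anchor satisfies $\frac1n\sum_u|g_e(u)-\chi_e(u)|\le0.06$.

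\emph{The sample.} Every edge of $Q_d$ is an anchor with the same probability, which is at least $e^{-O(D\log d)}=n^{-o(1)}$ because $p/2\ge1/d$. Given that an edge is an anchor, the other blue neighbors of an endpoint contain a uniformly random $D$-subset of its other $d-1$ neighbors in $Q_d$. By~\eqref{eq:sparse}, the anchor is unsound with probability at most $2\cdot2^D(2\epsilon)^{D-6}\le2^{1-D}$.

Changing one edge of $G_1$ changes the status of at most $2d$ edges. By the bounded differences inequality, the number of anchors in a fixed set of edges is within $n^{0.6}$ of its mean, except with probability $2\exp(-n^{0.2}/d^3)$. The same holds for the number of unsound anchors.

Say that an edge in direction $i$ \emph{misses} $u$ if its endpoint that agrees with $u$ in coordinate $i$ is not in $\reach(u)$. If $u$ is nearly good, then at most a $4\epsilon$ fraction of the edges of $Q_d$ in each direction miss $u$. We apply the concentration bound to these sets and to the direction classes. Outside an event of probability $e^{-\Omega(d^2)}$, a uniformly random anchor has direction $i$ with probability $(1+o(1))/d$, has direction $i$ and misses a given nearly good $u$ with probability at most $5\epsilon/d$, and is unsound with probability at most $2^{2-D}$. By Chernoff and union bounds, except with probability $e^{-\Omega(d^2)}$ the sample then has:
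\begin{itemize}
\item at least $0.9d^3$ anchors in each direction;
\item at most $d^2$ unsound anchors;
\item for each $i$ and each nearly good $u$, at most $0.01d^3$ anchors in direction $i$ that miss $u$.
\end{itemize}

\emph{The votes.} Sound anchors in the same direction are within distance $0.12$ of each other, so all sound samples are kept. Every kept sample is within $0.12$ of a sound one, and hence within $0.18$ of some $\chi_i$. Since $\delta(\chi_i,\chi_j)=1$ for $i\ne j$, two kept samples are at distance at most $0.36$ or at least $0.64$. So there are exactly $d$ groups. Each consists of the sound samples in one direction and at most $d^2$ others, and the chosen signs are consistent. By~\eqref{eq:vote}, a nearly good vertex receives at least $0.89d^3-d^2$ correct votes in each group, and at most $0.01d^3+d^2$ other votes. After applying an automorphism, we thus have $y(u)=u$ for every nearly good $u$.

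\emph{The test.} Let $w$ be uniformly random. If $u$ is nearly good, then the equality in Step 3 holds whenever $w$ is good and lies in $\reach(u)$. This has probability at least $1-3\epsilon$. If $y(u)\ne u$, then $\ham(u,w)-\ham(y(u),w)$ is a nonempty sum of independent uniform signs, so it is positive with probability at least $1/4$. When it is positive and $w$ is good, we have $\dist(u,w)>\ham(y(u),y(w))$. So the equality holds with probability at most $3/4+\epsilon$. By Hoeffding's inequality and a union bound, except with probability $e^{-\Omega(d^2)}$, Step 3 accepts all nearly good vertices and no wrong label.

Finally, if all accepted labels are correct, then each list in Step 4 contains the true site. So Step 4 makes no error.
\end{proof}

Say that $v$ is \emph{pinned} by a set $W$ if $v$ has three $G$-neighbors in $W$, or if it has two $G$-neighbors in $W$ and the fourth corner of the square through these three sites is in $W$. Two sites have at most two common neighbors in $Q_d$, and three sites have at most one. So on $\cS$, a vertex pinned by the vertices accepted in Step 3 is accepted by the end of the first round of Step 4.

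\begin{lemma}[Few defects]\label{lem:defects}
Call a vertex \emph{defective} if it is a leaf with a bad parent, or if it has degree at least two and is not pinned by the good vertices. For $p\le0.3$, the expected number of defective vertices is $O(c^3\beta)I$.
\end{lemma}
\begin{proof}
Let $S$ and $T$ be the sets of good and bad $G$-neighbors of a defective vertex $v$. Then $|S|\le2$. Moreover, either $T\ne\emptyset$, or $|S|=2$ and the fourth corner is bad. The neighborhood of $v$ equals a given set of size $k$ with probability $(1-p)^d\theta^k$. Summing over $S$ and $T$ and using Lemma~\ref{lem:bad}, we see that $v$ is defective with probability at most
\[
(1-p)^d\bigl[(1+b+b^2)(e^{b\beta}-1)+b^2\beta\bigr].
\]
This is $O(c^3\beta)(1-p)^d$, since $b\le2c$ and $b\beta\le1$.
\end{proof}

\begin{lemma}[Dense regime]\label{lem:dense}
Fix $p_0>1-1/\sqrt2$. Uniformly over $p\ge p_0$, the expected number of non-isolated vertices that are not accepted by the end of Step 4 is $o(1)$.
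\end{lemma}
\begin{proof}
Here $\beta=e^{-\Omega(d)}$, so we can choose a constant $K$ with $nd^K\beta^K\le n^{-2}$. By Lemma~\ref{lem:bad}, we may assume that $\cS$ holds and that no site has $K$ bad neighbors in $Q_d$. Then every vertex of degree at least $K+2$ is accepted after the first round of Step 4. A non-isolated vertex is accepted in the second round if all other vertices within Hamming distance two are already accepted. So each remaining vertex belongs to a pair of vertices within Hamming distance two, both of degree at most $K+1$. The expected number of such pairs is at most $d^{O(K)}\bigl(2(1-p_0)^2\bigr)^d=o(1)$.
\end{proof}

\section{The posterior distribution of the leaves}\label{sec:leaves}

Throughout this section $p\le0.3$. Thus $I\ge1.4^d$, $b\le2c$, and $1+b\le d$.

\subsection{Random matchings}

A \emph{leaf graph} $H$ is a bipartite graph between a set of leaves and a set of even sites. Each leaf $u$ has an odd site $w_u$ as its parent, and is adjacent to all sites $x$ of $H$ with $x\sim w_u$. For $\eta>0$, choose a random matching of $H$ with probability proportional to $\eta^{\#\{\text{unmatched leaves}\}}$. If some matching covers all leaves, we also allow the limit $\eta=0$, which is the uniform distribution on such matchings.

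Let $h_{H,\eta}(x)$ be the probability that the site $x$ is unmatched, with $h_{H,\eta}(x)=0$ for $x\notin H$. Put $s_{H,\eta}(w)=\sum_{x\sim w}h_{H,\eta}(x)$. Splitting the partition function according to the partner of $u$ gives, for $x\sim w_u$,
\begin{equation}\label{eq:marginal}
\Pr[u\text{ is matched to }x]=\frac{h_{H-u,\eta}(x)}{\eta+s_{H-u,\eta}(w_u)},\qquad
\Pr[u\text{ is unmatched}]=\frac{\eta}{\eta+s_{H-u,\eta}(w_u)} .
\end{equation}

Write $H\preceq H'$ if $H'$ is obtained from $H$ by deleting leaves and adding sites.

\begin{lemma}[Monotonicity]\label{lem:mono}
If $H\preceq H'$ and $\eta\le\eta'$, then $h_{H,\eta}(x)\le h_{H',\eta'}(x)$ for all $x$.
\end{lemma}
\begin{proof}
By continuity we may assume that $\eta>0$. For $x\in H$, splitting according to the partner of $x$ gives the recursion of~\cite{HL72,God81},
\[
\frac1{h_{H,\eta}(x)}=1+\sum_{u\text{ adjacent to }x}\frac1{\eta+s_{H-x-u,\eta}(w_u)} .
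\]
We use induction on the number of sites of $H$. In passing to $(H',\eta')$, some terms of the sum disappear. By the induction hypothesis, the other terms do not increase.
\end{proof}

\subsection{A genie-aided lower bound}

Let $F$ be the set of even sites of degree at most one in $G$. Let $G^-$ be $G$ with the edges at $F$ deleted. Let $\cG$ be the $\sigma$-field generated by the observed graph, the coins of the estimator, the positions of all vertices outside $F$, and the graph $G_0\cap G^-$.

From now on, $H$ denotes the leaf graph whose leaves are the even leaves of $G$ and whose set of sites is $F$. It is determined by $\cG$. All consistent placements of the hidden vertices give graphs with the same number of edges, so they are equally likely. Hence, given $\cG$, the positions of the even leaves form a uniformly random matching of $H$ that covers all leaves. The even isolated vertices are arranged uniformly on the remaining sites of $F$.

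Let $\mu_u$ be the conditional law of the position of the even leaf $u$, and define
\[
\cR=\E\sum_u\Bigl(1-\max_x\mu_u(x)\Bigr).
\]

\begin{lemma}\label{lem:lower}
We have $\OPT\ge I+2\cR-3$.
\end{lemma}
\begin{proof}
Let $T_1$ and $T_2$ be the sets of even and odd vertices of degree at most one. These vertices are bad, so by~\eqref{eq:sparse}, Lemma~\ref{lem:align} applies except with probability $n^{-10}$. The estimate $\phi_{T_1}\circ\hat z$ is $\cG$-measurable. In expectation it therefore misplaces at least $\cR$ even leaves, and it places at most one even isolated vertex correctly. The odd side is symmetric.
\end{proof}

\subsection{Stability of the posterior}

Let $k_w$ be the number of even leaves with parent $w$, and let $\omega=(G^-,\,G_0\cap G^-,\,(k_w)_w)$. Note that $F$ is the set of even sites isolated in $G^-$. So $\omega$ determines $H$, up to the names of its leaves. Let $\omega-u$ denote $\omega$ with $k_{w_u}$ decreased by one. We abbreviate $h=h_{H,0}$ and $s=s_{H,0}$.

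\begin{lemma}[Deleting a leaf]\label{lem:palm}
For every nonnegative function $\Phi$,
\[
\E\sum_{u\in H}\Phi(w_u,\omega-u)=\theta\,\E\sum_{w\text{ odd}}s(w)\,\Phi(w,\omega).
\]
\end{lemma}
\begin{proof}
Fix an even site $x$ and a neighbor $w\sim x$. Deleting the edge $xw$ is a bijection from the graphs in which $x$ is a leaf with parent $w$ to the graphs in which $x$ is isolated. It divides probabilities by $\theta$, and it changes neither $F$ nor $G^-$. So the left side equals $\theta\,\E\sum_w\sum_{x\sim w}\ind\{x\text{ is isolated}\}\Phi(w,\omega)$. Given $\omega$, the site $x$ is isolated with probability $h(x)$.
\end{proof}

We now define a relaxation of $H$ that will dominate the one used by the algorithm. Let $W$ be the set of sites joined to at least $(1-2\epsilon)n$ sites by geodesics in $G_0\cap G^-$. Let $X$ be the set of even vertices of degree at least two that are not pinned by $W$. Both sets are functions of $\omega$ that do not depend on $(k_w)_w$. Let $\bar H$ be the leaf graph with sites $F\cup X$ whose leaves are the leaves of $H$ with parent in $W$. Let $N'$ be the number of leaves of $H$ missing from $\bar H$.

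Every vertex of $W$ is nearly good. Conversely, under~\eqref{eq:sparse} every good vertex is in $W$. Indeed, the sites of $F$ are bad, so $|F|\le\epsilon n$, and a path between two vertices outside $F$ avoids $F$. So under~\eqref{eq:sparse}, all vertices counted by $|X|+N'$ are defective. Lemma~\ref{lem:defects} gives
\begin{equation}\label{eq:defects}
\E[|X|+N']\le O(c^3\beta)I+n^{-9}.
\end{equation}

\begin{proposition}[Stability]\label{prop:stable}
Let $\eta=d^{-4}$. There are numbers $t_u\ge0$, indexed by the leaves $u$ of $\bar H$, with
\[
\E\sum_{u\in\bar H}t_u=O\Bigl(c^4\beta+\frac1d\Bigr)I
\]
and with the following property. Let $H\preceq\hat H\preceq\bar H$, and let $\hat\mu_u(x)$ be the probability that $u$ is matched to $x$ in $(\hat H,\eta)$. Then $|\hat\mu_u(x)-\mu_u(x)|\le t_u$ for all $x$.
\end{proposition}
\begin{proof}
Define
\[
t_u=1-\frac{s_{H-u,0}(w_u)}{\eta+s_{\bar H-u,\eta}(w_u)} .
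\]
By Lemma~\ref{lem:mono}, $h_{H-u,0}\le h_{\hat H-u,\eta}\le h_{\bar H-u,\eta}$. So $t_u\ge0$, and~\eqref{eq:marginal} gives $\hat\mu_u(x)\ge(1-t_u)\mu_u(x)$ for all $x$. Since $\mu_u$ has total mass $1$ and $\hat\mu_u$ has total mass at most $1$, the stated property follows.

Write $\bar h=h_{\bar H,\eta}$ and $\bar s=s_{\bar H,\eta}$. Then $\bar s\ge s$, and at most $d|F|$ sites $w$ have $s(w)>0$. By Lemma~\ref{lem:palm},
\begin{align*}
\E\sum_ut_u&=\theta\,\E\sum_{w\in W\text{ odd}}\frac{s(w)}{\eta+\bar s(w)}\bigl(\eta+\bar s(w)-s(w)\bigr)\\
&\le b\,\E\Bigl[\eta|F|+\sum_x\bar h(x)-\sum_xh(x)\Bigr].
\end{align*}
In any matching, the number of unmatched sites equals the number of sites minus the number of matched leaves. Hence
\[
\sum_x\bar h(x)-\sum_xh(x)=|X|+N'+U,
\]
where $U$ is the mean number of unmatched leaves in $(\bar H,\eta)$. By~\eqref{eq:marginal} and a second use of Lemma~\ref{lem:palm},
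\[
\E U=\theta\,\E\sum_{w\in W\text{ odd}}\frac{\eta\,s(w)}{\eta+\bar s(w)}\le b\eta\,\E|F| .
\]
Since $\E|F|=(1+b)I/2$, we get $\E\sum_ut_u\le b(1+b)^2\eta I+b\,\E[|X|+N']$. Now apply~\eqref{eq:defects}.
\end{proof}

\section{Optimal recovery}\label{sec:main}

The algorithm ends with two more steps. Accepted vertices keep their labels.

\begin{description}
\item[Step 5 (leaves).] Form a bipartite graph as follows. One side consists of all leaves whose parent is accepted. The other consists of all sites that are not the label of an accepted vertex of degree at least two. Join a leaf to the sites adjacent to its parent's label. Draw $d^{10}$ independent matchings $M$, each within total variation distance $d^{-5}$ of the law proportional to $d^{4|M|}$. Give each unaccepted leaf in this graph the site to which it is matched most often.
\item[Step 6 (the rest).] Map the remaining vertices to the unused sites by a uniformly random injection.
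\end{description}

The graph in Step 5 has at most $nd$ edges and maximum degree at most $d^2$. By Theorem~\ref{thm:sampler}, the whole algorithm runs in time $nd^{O(1)}=n\,\mathrm{polylog}\,n$.

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{The case $C_0/d\le p\le0.3$.}
We first count the misplaced even leaves. Let $\phi$ be an automorphism that best aligns the map $y$ of Step 2 with $z$ outside $F$. It is $\cG$-measurable. On $\cS$ it is the automorphism of Proposition~\ref{prop:core}, since that one is right on all good vertices, while any other is right on at most $n/2$ of them. Apply $\phi$ to all labels.

On $\cS$, the graph in Step 5 splits according to the parity of the sites. Its even part is a leaf graph $\hat H$, and the matching on this part has the law $(\hat H,d^{-4})$, up to the sampling error. All vertices of $W$, and all vertices pinned by $W$, are accepted. Hence $H\preceq\hat H\preceq\bar H$.

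Let $\hat x_u$ be the site to which the even leaf $u$ is matched most often, chosen arbitrarily if $u$ is not in the graph. It is $\cG$-measurable, so $\Pr[\hat x_u\ne z(u)\mid\cG]=1-\mu_u(\hat x_u)$. On $\cS$, let $e_u$ be the largest difference between $\hat\mu_u(x)$ and the corresponding empirical frequency. There are at most $d$ possible sites $x$, so the mean of $e_u$ over the sampling is at most $d^{-5}+d\cdot d^{-5}\le2d^{-4}$. On $\cS$, Proposition~\ref{prop:stable} gives
\[
\mu_u(\hat x_u)\ge\max_x\mu_u(x)-2t_u-2e_u\qquad\text{for every leaf $u$ of $\bar H$}.
\]
We count the $N'$ other even leaves as errors. Accepted leaves are correct on $\cS$, so keeping their labels can only help. The expected number of even leaves misplaced on $\cS$ is therefore at most
\[
\cR+\E N'+2\,\E\sum_ut_u+2d^{-4}bI+n\Pr[\cS^c]=\cR+O\Bigl(c^4\beta+\frac1d\Bigr)I .
\]

The same bound holds for the odd leaves. On $\cS$, every misplaced vertex of degree at least two is defective. Counting all isolated vertices as errors, and using Lemmas~\ref{lem:defects} and~\ref{lem:lower}, we obtain
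\begin{equation}\label{eq:sandwich}
I+2\cR-3\le\OPT\le\E\,\err(\hat z)\le I+2\cR+O\Bigl(c^4\beta+\frac1d\Bigr)I .
\end{equation}
Since $I\ge1.4^d$, this proves the theorem in this case with $\kappa=\kappa_1/4$.

\paragraph{The case $p\ge0.3$.}
Note that $0.3>1-1/\sqrt2$. Suppose that $\cS$ holds and all non-isolated vertices are accepted. Then Step 6 arranges the isolated vertices uniformly on their sites, and it misplaces $(J-1)^+$ of them on average. Otherwise the algorithm misplaces at most $J\le(J-1)^++1$ isolated vertices. By Lemma~\ref{lem:dense} and Proposition~\ref{prop:core},
\[
\E\,\err(\hat z)\le\E(J-1)^++o(1).
\]
Conversely, given the graph and the positions of the non-isolated vertices, the isolated vertices are uniformly arranged. Apply Lemma~\ref{lem:align} with $T_1$ the set of isolated vertices and $T_2=\emptyset$. By~\eqref{eq:sparse} its hypothesis fails with probability at most $n^{-10}$. Hence
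\begin{equation}\label{eq:denseopt}
\OPT=\E(J-1)^++o(1),
\end{equation}
and the theorem follows in this case.

\paragraph{The case $p<C_0/d$.}
An estimator can delete edges at random, so $\OPT$ is nonincreasing in $p$. By Lemma~\ref{lem:lower}, $\OPT(d,p)\ge\OPT(d,C_0/d)\ge e^{-C_0}n/2$. Since $\err(\hat z)\le n$, the theorem holds if $C$ is large enough. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}

The positive part of (i) is Lemma~\ref{lem:dense} together with Proposition~\ref{prop:core}.

For the negative part, split the even sites into $n/4$ pairs by flipping the first two coordinates, and fix a common neighbor for each pair. Call a pair \emph{ambiguous} if one of its sites is isolated and the other is a leaf whose parent is this common neighbor. Pairs are ambiguous independently with probability $2p(1-p)^{2d-1}$. If $p<1-1/\sqrt2$, then with high probability there are $m=e^{\Omega(d)}$ ambiguous pairs. Reveal everything except the order of the two vertices in each of these pairs. The $m$ orders are then independent and uniform. A union bound over the automorphisms shows that any estimator succeeds with conditional probability at most $2^dd!\,2^{-m}=o(1)$.

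For (ii), with probability $1-o(1)$ all non-isolated vertices are accepted with correct labels. Step 6 then succeeds with probability $1/J!$. Conversely, with probability $1-o(1)$ we have $J\le n/8$, so Lemma~\ref{lem:align} applies. Given the graph and the positions of the non-isolated vertices, any estimator then succeeds with probability at most $1/J!$.

Finally, $\E J=(2(1-p))^d$. So $J=0$ with high probability for fixed $p>1/2$. For fixed $p<1/2$ we have $J\to\infty$ in probability, since even sites are isolated independently. Deleting edges at random extends the impossibility to $p<0.3$. \qed

\section{The value of the optimal error}\label{sec:value}

We now prove Theorem~\ref{thm:value}. If $p\ge0.3$, then $\lambda\to0$, and~\eqref{eq:denseopt} gives $\OPT=(1+o(1))I$. So assume that $p\le0.3$. By~\eqref{eq:sandwich},
\[
\OPT=2\cR+(1+o(1))I .
\]
Let $N$ be the number of even leaves. Then $\cR\le\E N=L/2$, and $I=o(L)$. The three parts of the theorem follow from the three lemmas below.

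\begin{lemma}\label{lem:entropy}
If $\lambda>1$, then $\cR\ge(1-5/\log\lambda)L/2$.
\end{lemma}
\begin{proof}
Let $Z$ be the number of matchings of $H$ that cover all leaves. Given $G^-$, the sites of $F$ are independent. Each is isolated with probability $1/(1+b)$, and is attached to a given neighbor with probability $\theta/(1+b)$. So, given $G^-$, the observed vector $(k_w)_w$ has probability
\[
\frac{Z\,\theta^N(1+b)^{-|F|}}{\prod_wk_w!}.
\]
Now take independent Poisson variables of mean $a=b(1-p)^d$, indexed by the $n/2$ odd sites. Under this law the same vector has probability $e^{-\E N}a^N/\prod_wk_w!$. Relative entropy is nonnegative and $|F|\ge N$, so
\[
\E\log Z\ge\Bigl(\log\frac{a(1+b)}\theta-1\Bigr)\E N\ge(\log\lambda-1)\,\E N .
\]
On the other hand, $\log Z$ is the entropy of a uniformly random covering matching. Let $d_u$ be the degree of $u$ in $H$. By subadditivity of entropy and Fano's inequality,
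\[
\log Z\le\sum_u\Bigl(\log2+\bigl(1-\max_x\mu_u(x)\bigr)\log d_u\Bigr).
\]
We have $\log d_u\le\log\lambda+d_u/\lambda$. By independence of the even sites,
\[
\E\sum_ud_u=\bigl(1+(d-1)(1+b)(1-p)^d\bigr)\E N\le3\lambda\,\E N .
\]
Therefore $(\log\lambda-1)\E N\le\cR\log\lambda+(3+\log2)\E N$, which gives the claim.
\end{proof}

A \emph{$k$-chain} is a walk $x_0w_0x_1w_1\cdots w_{k-1}x_k$ in $Q_d$ in which the $x_j$ are distinct even sites. It is \emph{open} if $x_k$ is isolated and each $x_j$ with $j<k$ is a leaf with parent $w_j$. A given $k$-chain is open with probability $(\lambda/d^2)^k(1-p)^d$.

\begin{lemma}
If $\limsup\lambda<1$, then $2\cR\le\bigl(\lambda/(1-\lambda)+o(1)\bigr)I$.
\end{lemma}
\begin{proof}
A leaf $u$ contributes to $\cR$ only if some covering matching $M'$ moves it from its true site $x_0$. Let $x_{j+1}$ be the site that $M'$ assigns to the leaf at $x_j$. This sequence either reaches an isolated site or returns to $x_0$.

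In the first case, $x_0$ starts an open chain. The expected number of open $k$-chains is at most $\lambda^kI/2$. In the second case, $x_0$ starts a closed walk through $k\ge2$ distinct leaves and their parents. By Fact~\ref{fact:walks}, the expected number of these walks is at most $\frac n2\cdot3\lambda^k/d^2=\frac32\theta\lambda^{k-1}I$. Summing over $k$ gives
\[
2\cR\le\frac{\lambda(1+3\theta)}{1-\lambda}\,I .
\]
Finally, $\lambda\theta\to0$. Indeed, $\theta=o(1)$ if $p\le d^{-1/2}$, and $\lambda=o(1)$ otherwise.
\end{proof}

\begin{lemma}
For each fixed $\lambda_0>1$, if $\lambda\ge\lambda_0$, then $\cR=\Omega(L)$, with a constant depending only on $\lambda_0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:entropy} we may assume that $\lambda\le e^{10}$. Note that $b=O(\log d)$, because $\lambda>1$. Let $t$ be the least integer with $\lambda^t\ge b$, and let $k=2t+1$. Then $k=O(\log b)$ and $\lambda^k=O(b^2)$.

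Call a $k$-chain \emph{straight} if it is a geodesic, and call the leaf at $x_t$ its \emph{middle leaf}. The expected number of open straight $k$-chains is $\Gamma=(1-o(1))\lambda^kI/2$.

\emph{Half of the middle leaves are misplaced.} Estimate each even leaf $u$ by a mode of $\mu_u$. Given an open straight $k$-chain, move the leaf at $x_j$ to $x_{j+1}$ for each $j<k$, and move the isolated vertex to $x_0$. The reversed chain is now open, and its middle leaf is the same vertex at a different site. Given $\cG$, this is an involution on the pairs formed by a covering matching and an open straight $k$-chain. The estimate cannot be right in both a pair and its image. So the expected number of open straight $k$-chains whose middle leaf is misplaced is at least $\Gamma/2$.

\emph{A typical middle leaf belongs to few chains.} Condition on a given straight $k$-chain $\gamma$ being open. The edges at the other even sites are unaffected. A \emph{detour} is a walk $w_j\,y_1v_1\cdots y_rv_r\,x_{j'}$ with $1\le r\le k$, where the $y_i$ are distinct even sites outside $\gamma$ and each $y_i$ is a leaf with parent $v_i$. By Fact~\ref{fact:walks}, the expected number of detours is at most $3(k+1)^3\lambda^k/d=o(1)$.

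Since $\gamma$ is straight, the only even sites of $\gamma$ adjacent to $w_j$ are $x_j$ and $x_{j+1}$. Suppose that there is no detour. Then every open $k$-chain with middle leaf at $x_t$ consists of two parts:
\begin{itemize}
\item a \emph{head}, which has $r\le t$ leaves outside $\gamma$ followed by $x_r,\dots,x_t$;
\item a \emph{tail}, which has $x_t,\dots,x_{k-r}$ followed by $r\le t+1$ even sites outside $\gamma$, and ends at an isolated site.
\end{itemize}
The expected number of heads is at most $\sum_{r=0}^t\lambda^r=O(\lambda^t)$. For $r\ge1$, the expected number of tails is at most $d\lambda^{r-1}(1-p)^d=\lambda^r/b$. There is one tail with $r=0$, and $\lambda^t\ge b$, so the expected total is $O(\lambda^{t+1}/b)$. Apply Markov's inequality to the two counts separately. It gives a constant $K=K(\lambda_0)$ such that, with conditional probability at least $3/4$, at most $K\lambda^k/b$ open $k$-chains have their middle leaf at $x_t$.

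Thus, in expectation, at least $\Gamma/2-\Gamma/4$ open straight $k$-chains have a middle leaf that is misplaced and is the middle leaf of at most $K\lambda^k/b$ of these chains. Hence
\[
\cR\ge\frac{\Gamma b}{4K\lambda^k}=\Omega(bI)=\Omega(L).\qedhere
\]
\end{proof}

\end{document}
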